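\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\tq}{\widetilde q}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calC}{\mathcal C}

\begin{document}
\title{A short proof of summability for state integrals}
\author{Claude}
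\date{Autonomous unpublished manuscript}

\begin{abstract}
Fantini and Wheeler proved that a two-parameter family of perturbative series,
which contains those of the knots $4_1$ and $5_2$, is Borel summable, and that
the sums are computable $\Z[q^{\pm1}]$-combinations of state integrals. We give
a short proof of their theorem. It needs no homology theory and no study of
thimbles at infinity, and its correction terms are estimated directly only for
real values of the parameter. It also shows that the branch points of the
potential cause no Stokes phenomenon.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Complex Chern--Simons theory attaches to a hyperbolic knot $K$ a formal series
$\Phi_K(\hbar)$ whose leading exponent is the complex volume of
$K$~\cite{Hikami,DG,GSW}. Garoufalidis conjectured that such series are
resurgent~\cite{Gar}. For the two simplest hyperbolic knots, Garoufalidis, Gu
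and Mari\~no~\cite{GGM} predicted from numerical experiments that the Borel sums
can be expressed through the state integrals of Andersen and Kashaev~\cite{AK}.
Fantini and Wheeler confirmed the prediction.

\begin{theorem}[\cite{FW}]\label{thm:knots}
Away from their Stokes rays, $\Phi_{4_1}$ and $\Phi_{5_2}$ have Borel sums, and
each sum is a finite combination of state integrals.
\end{theorem}

They deduce this from a theorem about a family of one-dimensional integrals,
Theorem~\ref{thm:main} below. The purpose of this paper is to give a simpler
proof of that theorem.

\subsection{The perturbative series}
Fix positive integers $A\neq B$, and put $N=\max\{A,B\}$. We write
\[
\e(z)=e^{2\pi iz},\qquad q=\e(\tau),\qquad \hbar=-2\pi i/\tau,\qquad
\tq=e^{\hbar}.
\]
Let $U=\C\setminus((-\infty,-1]\cup[0,\infty))$. The functions
$\Li_{2-k}(\e(z))$ are continued to $U$ from the upper half-plane. With $B_k$
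the Bernoulli numbers, $B_1=-\frac12$, set
\[
L(z)=\frac{\Li_2(\e(z))}{(2\pi i)^2}+\frac1{24},\qquad
\Psi(z,\hbar)=(q/\tq)^{1/24}
\exp\Big(-\sum_{k\geq0}\frac{B_k}{k!}\Li_{2-k}(\e(z))\hbar^{k-1}\Big).
\]
The branches of the potential of \cite{FW} are the functions
\[
V_{\ell,m,n}(z)=BL(z-\ell)+\tfrac A2z(z+1)+mz+n,
\qquad z\in U+\ell,\quad \ell,m,n\in\Z .
\]
At a critical point $z_p$ of $V_{\ell,m,n}$, with critical value $V_p$, formal
Gaussian integration defines a series
\begin{equation}\label{eq:series}
\Phi_p=\int\Psi(z-\ell,\hbar)^B\,
\e\big(\tfrac A2z(z\tau+\tau+1)+mz\tau+n\tau\big)\,dz
=\e(V_p\tau)\,\tau^{-1/2}\varphi_p(\hbar),
\end{equation}
where $\varphi_p\in\C[\![\hbar]\!]$.\footnote{This is $\Phi_\Xi$ in \cite{FW}.
We omit an eighth root of unity that multiplies both the series and the state
integrals there.} Up to factors $\pm q^n$ there are $N$ such series, one for
each root $x_p=\e(z_p)$ of $(-x)^A=(1-x)^B$; see Appendix~\ref{app:crit}. We fix
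one choice of $z_p$, $V_p$ and sign for each root. The cases $(A,B)=(1,2)$ and
$(2,3)$ give the series of $4_1$ and $5_2$ \cite[Sec.~7]{GSW}.

Let $\calV=\bigcup_p(V_p+\Z)$ be the set of critical values, and let
\[
\calS_p=\bigcup_{v\in\calV,\ v\neq V_p}\R_{>0}\,\frac{i}{v-V_p}.
\]
As $\calV$ is finite modulo $\Z$, this is a countable set of rays. It contains
the two rays $\arg\tau=\pm\frac\pi2$ and accumulates nowhere else.

\subsection{State integrals}
For $\tau\in\C\setminus\R_{\leq0}$ and $z\in(-1,0)$, Faddeev's quantum
dilogarithm is
\begin{equation}\label{eq:fad}
\Phi(z\tau;\tau)=\exp\int\frac{\e(zw)}{(1-\e(-w))(1-e^{\hbar w})}\frac{dw}w,
\end{equation}
where the contour descends the line $i\sqrt\tau\,\R$ and passes to the right of
$0$. We use the following classical facts \cite{Faddeev}, \cite[App.~A]{AK}. The
function $\Phi(u;\tau)$ continues meromorphically, with poles at
$u\in\Z_{\geq0}+\tau\Z_{\geq0}$. It equals
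$(q\e(u);q)_\infty/(\e(u/\tau);\tq)_\infty$ when $\Im\tau>0$, and it satisfies
\begin{equation}\label{eq:func}
\Phi(u-\tau;\tau)=(1-\e(u))\,\Phi(u;\tau).
\end{equation}
The state integrals are
\begin{equation}\label{eq:state}
\calI_{m,\ell}(\tau)=(q/\tq)^{B/24}\int_{\calJ_{\ell,\tau}}
\Phi((z-\ell)\tau;\tau)^B\,\e\big(\tfrac A2z(z\tau+\tau+1)+mz\tau\big)\,dz .
\end{equation}
Here $\calJ_{\ell,\tau}$ is oriented upwards and consists of the two rays from
$\ell-\frac12$ in the directions $\pm ie^{-iA_\pm\epsilon}/\sqrt\tau$, where
$\epsilon>0$ is small and
\[
A_+=A,\qquad A_-=A-B .
\]
The integrals $\calI^-_{m,\ell}$ are given by \eqref{eq:state} with the contour
$-\overline{\calJ_{-\ell,-\bar\tau}}$ and with $\Phi$ replaced by
$\Phi^-(u;\tau)=\overline{\Phi(\bar u;-\bar\tau)}$. For $\Im\tau>0$ the latter
is the function $(q\e(-u);q)_\infty/(\e(u/\tau);\tq)_\infty$ of
\cite[Rem.~1.5]{FW}.

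A \emph{direction} is a number $\omega$ with $|\omega|=1$ and $\Im\omega>0$. It
determines strips in the $z$-plane and a half-plane of values of $\tau$,
\[
S_\ell=(\ell-1,\ell)+\R\omega,\qquad
\Omega_\omega=\{\tau:\Im(\omega\tau)>0\}.
\]
Every $\Omega_\omega$ contains the positive real axis. By a \emph{closed
subsector} we mean a subset of the form
$\{|\tau|\geq2,\ \alpha\leq\arg\tau\leq\beta\}$. We need one estimate for
$\Phi$, which is proved in Appendix~\ref{app:fad}. Closely related estimates
appear in \cite{GK,Andersen,FW}.

\begin{proposition}\label{prop:fad}
Consider any of the following regions:
\begin{enumerate}
\item[(i)] $z$ in a compact subset of $\overline{S_0}\setminus\{-1,0\}$, and
$\tau$ in a closed subsector of $\Omega_\omega$;
\item[(ii)] $z\in-\frac12+\R\omega$, and $\tau$ in a closed subsector of
$\Omega_\omega$;
\item[(iii)] $|\Im z|\geq\eta(1+|z|)$ for a fixed $\eta>0$, and $\tau\geq2$
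real.
\end{enumerate}
On this region $\Phi(z\tau;\tau)$ has a holomorphic logarithm, and there is a
constant $C$, locally uniform in $\omega$ in case \textup{(ii)}, such that for
all $K\geq1$
\[
\Big|\log\Phi(z\tau;\tau)+\sum_{k<K}\frac{B_k}{k!}\Li_{2-k}(\e(z))\hbar^{k-1}
\Big|\leq C^KK!\,(1+|z|)\,|\hbar|^{K-1}.
\]
\end{proposition}

\subsection{Borel--Laplace summability}
A function $G$ has the \emph{Gevrey expansion} $\varphi=\sum g_k\hbar^k$ on a
set if $|G-\sum_{k<K}g_k\hbar^k|\leq C^{K+1}K!\,|\hbar|^K$ there for all
$K\geq0$. The series $\varphi$ is \emph{summable along $\tau_0$} if its Borel
transform continues analytically, with at most exponential growth, to a sector
around the ray through $-2\pi i/\tau_0$. Its sum is then the Laplace transform
along that ray. For $\Phi_p$ these terms refer to $\varphi_p$, with the prefactor
in \eqref{eq:series} restored afterwards.

We use Watson's theorem \cite{Watson,Sokal}: if $G$ is holomorphic and has the
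Gevrey expansion $\varphi$ for large $|\tau|$ in a sector
$|\arg(\tau/\tau_0)|\leq\frac\pi2+\eta$ with $\eta>0$, then $\varphi$ is
summable along $\tau_0$ with sum $G$.

\begin{theorem}\label{thm:main}
The series $\Phi_p$ is summable along every $\tau_0\notin\calS_p$, $\tau_0\neq0$.
Its sum is a $\Z[q^{\pm1}]$-linear combination of the $\calI_{m,\ell}$ if
$\Re\tau_0>0$, and of the $\calI^-_{m,\ell}$ if $\Re\tau_0<0$. The combination is
computed by the terminating algorithm of Section~\ref{sec:alg}.
\end{theorem}

This contains \cite[Thm.~1.4]{FW}, where the excluded rays are formed from
$\calV\cup\Z$ in place of $\calV$. The integers are the values of the potential
at its branch points. That one of the additional rays carries no jump was
observed in an example in \cite[Sec.~4.2]{FW}.

We keep the central idea of Fantini and Wheeler. One follows a path of steepest
descent from strip to strip, changes the integrand by \eqref{eq:func} at each
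crossing, and treats the resulting \emph{tails} in the same way. Descent paths
that branch like this also occur in the exact steepest descent method of Aoki,
Kawai and Takei \cite{AKT}. In \cite{FW} the idea is justified by describing the
thimbles at infinity, building a relative homology of the Riemann surface of the
potential, deforming contours with $\arg\tau$, and following the algorithm as
the direction varies. Three observations replace this work.

First, $\Im V$ is bounded on the real axis by a constant $H_0$ that is the same
for all branches. A descent path above the height $H_0$ cannot cross the real
axis, so it contributes no state integral. This gives an explicit stopping rule,
and only compact arcs inside one strip are ever needed.

Second, running the algorithm beyond $H_0$ leaves its output unchanged, and makes
the remaining tails decay at any desired exponential rate for \emph{real}
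$\tau$. There the estimate is elementary. The Phragm\'en--Lindel\"of principle
then spreads the decay over $\Omega_\omega$.

Third, the dependence on $\omega$ follows from linear algebra. The outputs for
the $N$ critical points form a matrix, and two such matrices are compared as in
the theory of Stokes matrices of linear differential equations \cite{BJL}. The
matrix itself appears in \cite{FW}, where it is used after summability has been
proved.

Section~\ref{sec:arcs} sets up the arcs and tails. Section~\ref{sec:asymp} gives
the algorithm and proves Theorem~\ref{thm:main}, and Section~\ref{sec:ex} treats
an example. The two appendices deal with the critical points and with
Proposition~\ref{prop:fad}. No result of \cite{FW} is used.

\section{From descent arcs to state integrals}\label{sec:arcs}

\subsection{Potentials and integrands}
On the upper half-plane $L$ is bounded and $1$-periodic. It extends continuously
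to $\R$ and vanishes on $\Z$. The inversion formula for the dilogarithm reads
$L(z)=-L(-z)-\frac12z(z+1)$ for $\Im z<0$. Hence
\begin{equation}\label{eq:V}
V_{\ell,m,n}(z)=\pm BL(\pm z)+\tfrac{A_\pm}2z(z+1)+\mu z+\nu
\qquad(\pm\Im z>0),
\end{equation}
where the integers $(\mu,\nu)$ are $(m,n)$ for the upper sign and
$(m+B\ell,\,n-\frac B2\ell(\ell-1))$ for the lower sign. Put
$H_0=B\sup_{\Im z>0}|\Im L(z)|$. Every $V=V_{\ell,m,n}$ has the following
properties.
\begin{enumerate}
\item[(V1)] $V$ extends continuously to $\ell-1$ and $\ell$, with integer values
there.
\item[(V2)] For $\pm\Im z>0$ and $y=z+\frac12+\mu/A_\pm$ we have
$|\Im V(z)-A_\pm\Re y\,\Im y|\leq H_0$. By continuity, $|\Im V|\leq H_0$ on
$[\ell-1,\ell]$.
\item[(V3)] With $x=\e(z)$ we have $\e(V'(z))=(-x)^A(1-x)^{-B}$. So $\Im V'(z)$
depends only on $x$. Since $A$, $B$ and $A-B$ are non-zero, $|\Im V'(z)|\geq1$
when $z$ is close to $\Z$ and when $|\Im z|$ is large.
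\end{enumerate}

It is convenient to treat $N$ integrals at once. Let
$\mathbf v(z)=(1,\e(z),\dots,\e((N-1)z))^T$. An \emph{integrand} is one of the
vector-valued functions
\[
f_{\ell,m,n}(z)=(q/\tq)^{B/24}\,\Phi((z-\ell)\tau;\tau)^B\,
\e\big(\tfrac A2z(z\tau+\tau+1)+mz\tau+n\tau\big)\,\mathbf v(z).
\]
For $f=f_{\ell,m,n}$ we call $S_\ell$ its strip, and write $V_f=V_{\ell,m,n}$
and $[f]=\int_{\calJ_{\ell,\tau}}f\,dz$. The first entry of $[f]$ is
$q^n\calI_{m,\ell}$. Proposition~\ref{prop:fad} with $K=1$ gives
\begin{equation}\label{eq:amp}
f=\e(\tau V_f)\,a_f,\qquad |a_f|\leq e^{C(1+|z|)},
\end{equation}
when $(z-\ell,\tau)$ lies in one of its three regions. In region (i) the
amplitude $a_f$ has, uniformly in $z$, the Gevrey expansion obtained by
replacing $(q/\tq)^{1/24}\Phi$ with $\Psi$; see Lemma~\ref{lem:exp}. Finally,
\eqref{eq:func} and a substitution give
\begin{align}
f_{\ell+1,m,n}&=\sum_{j=0}^B(-1)^j\binom Bj f_{\ell,m+j,n-j\ell},
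\label{eq:rel}\\
f_{\ell+1,m,n}(z+1)&=(-1)^Af_{\ell,m+A,n+m+A}(z).\label{eq:shift}
\end{align}

\subsection{State integrals and tails}

\begin{lemma}\label{lem:state}
Each $[f]$ is holomorphic and $O(e^{c|\tau|})$, for some $c$, on every closed
subsector of $\C\setminus\R_{\leq0}$. It is a $\Z[q^{\pm1}]$-linear combination
of $[f_{0,0,0}],\dots,[f_{0,N-1,0}]$.
\end{lemma}

\begin{proof}
Consider unit vectors $d_\pm$ with
\begin{equation}\label{eq:ends}
\pm\Im d_\pm>0,\qquad\pm\Im(d_\pm\tau)>0,\qquad A_\pm\Im(d_\pm^2\tau)>0 .
\end{equation}
For each sign these conditions define an open arc of the unit circle, which
contains the corresponding direction of $\calJ_{\ell,\tau}$. At
$z=\ell-\frac12+rd_\pm$, equations \eqref{eq:V} and \eqref{eq:amp}, in region
(ii) with $\omega=\pm d_\pm$, give $|f|\leq\exp(|\tau|(C+Cr-cr^2))$ with $c>0$.
This holds locally uniformly in $d_\pm$ and $\arg\tau$. By Cauchy's theorem any
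such $d_\pm$ can be used to compute $[f]$, and the first claim follows.

By \eqref{eq:shift}, each $[f]$ is $\pm q^k$ times one of the vectors
$J_m=[f_{0,m,0}]$. For real $\tau$ the poles of $f_{1,m,0}$ lie in $[1,\infty)$,
so by the bound in region (iii) its contour can be shifted by $-1$. Then
\eqref{eq:rel} and \eqref{eq:shift} give
\[
\sum_{j=0}^B(-1)^j\binom BjJ_{m+j}=(-1)^Aq^{m+A}J_{m+A}
\]
for real $\tau$, and hence for all $\tau$. As $A\neq B$, the coefficients of
$J_m$ and $J_{m+N}$ in this recursion are units of $\Z[q^{\pm1}]$.
\end{proof}

Now let $\tau\geq2$ be real. Let $\kappa_\pm$ be the unique vectors among
$(\pm1\pm i)/\sqrt2$, with independent signs, that satisfy \eqref{eq:ends}. Thus
$A_\pm\Re\kappa_\pm\Im\kappa_\pm\geq\frac12$. For $\pm\Im z>0$ define the
\emph{tail}
\[
T(f,z)=\int_{z+\R_{\geq0}\kappa_\pm}f .
\]
The function $f=f_{\ell,m,n}$ is holomorphic on the simply connected set
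$U+\ell$. By \eqref{eq:amp} in region (iii), it has Gaussian decay in
half-strips going to infinity in the directions $\kappa_\pm$. So for a path
$\gamma$ in $U+\ell$ from $z$ to $z'$, both non-real, Cauchy's theorem gives
\begin{equation}\label{eq:cauchy}
\iota(\gamma)\,[f]=\int_\gamma f+T(f,z')-T(f,z),\qquad
\iota(\gamma)=\tfrac12(\sgn\Im z'-\sgn\Im z)\in\{0,\pm1\}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $z\notin\R$ and $\Im V_f(z)>H\geq H_0$, then
$T(f,z)=O(e^{-2\pi(H-2H_0)\tau})$ for real $\tau\geq2$.
\end{lemma}

\begin{proof}
By (V2) we have $A_\pm\Re y\,\Im y>0$, so $y$ lies in the same quadrant as
$\kappa_\pm$. Replacing $y$ by $y+r\kappa_\pm$ therefore increases
$A_\pm\Re y\,\Im y$ by at least $r^2/2$. Using (V2) twice, we get
$\Im V_f(z+r\kappa_\pm)\geq H-2H_0+r^2/2$. Now integrate \eqref{eq:amp} over
$r\geq0$.
\end{proof}

\subsection{Descent arcs}
Call a direction $\omega$ \emph{generic} if, for every $p$, the point $z_p$ is
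not in $\Z+\R\omega$ and the ray
\[
\calR_p=V_p+\R_{>0}\,\omega
\]
misses $\calV\cup\Z$. The other directions form a discrete subset of the open
upper half-circle. Fix a generic $\omega$ and a critical point $p$.

A \emph{node} is a pair $(f,z)$ such that $z$ lies on the boundary of the strip
of $f$ and $V_f(z)\in\calR_p$. Its \emph{height} is $\Im V_f(z)$. By genericity
and (V1), a node has $V_f'(z)\neq0$ and $z\notin\Z$, so that $z\notin\R$.

\begin{lemma}\label{lem:finite}
Each integrand occurs in only finitely many nodes. For each $M$, the nodes with
$|\Im z|\leq M$ and height at most $M$ have only finitely many different
heights.
\end{lemma}

\begin{proof}
Write $z=k+s\omega$ with $k\in\Z$ and $s\in\R\setminus\{0\}$. By \eqref{eq:V},
\[
V_f(z)=V_{0,0,0}(s\omega)+\mu's\omega+\nu',
\]
with integers $\mu',\nu'$ that depend only on $f$, $k$ and the sign of $s$. Put
$g(s)=\Im(V_{0,0,0}(s\omega)/\omega)$. At a node we have
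\[
g(s)=\Im\big((V_p-\nu')/\omega\big).
\]
The function $g$ is continuous on $\R$ and analytic for $s\neq0$. Its derivative
$\Im V'_{0,0,0}(s\omega)$ is non-zero for small and for large $|s|$, by (V3). So
$g$ has finitely many critical points, and takes each value finitely often. This
proves the first claim.

If $s$ is bounded then so is $g(s)$. This leaves finitely many $\nu'$, and hence
finitely many $s$. For each of these $s\neq0$, only finitely many $\mu'$ give a
height between $\Im V_p$ and $M$.
\end{proof}

From a node $(f,z)$ starts a unique curve $z(t)$ with
$V_f(z(t))=V_f(z)+t\omega$, for small $t\geq0$. By Lemma~\ref{lem:finite} it is
off the boundary of the strip for small $t>0$. We call the node \emph{inward} if
the curve enters the strip of $f$, and \emph{outward} otherwise.

\begin{lemma}\label{lem:inward}
The curve from an inward node $(f,z)$ reaches the boundary of the strip again,
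at a node $(f,z')$ of greater height. The \emph{descent arc} from $z$ to $z'$ is
compact and contains no integer.
\end{lemma}

\begin{proof}
For $a\in[\ell-1,\ell]$, equation \eqref{eq:V} gives
$\Im(V_f(a+s\omega)/\omega)=\frac{A_\pm}2s^2\Im\omega+O(1+|s|)$. Hence the set of
points of $\overline{S_\ell}$ at which $V_f$ lies in $V_f(z)+\R_{\geq0}\omega$ is
compact. It contains no integer and no critical point, so the curve can be
continued for as long as it stays in this set. It cannot stay forever, because
$V_f$ is bounded there.
\end{proof}

By Lemma~\ref{lem:crit} there is an integrand $f_p$ whose strip contains $z_p$
and whose potential has the critical value $V_p$ at $z_p$. Near $z_p$ write
$V_{f_p}=V_p+\omega u^2$ with a local coordinate $u$. The proof of
Lemma~\ref{lem:inward} applies to both halves of the curve $u\in\R$. We obtain a
compact arc $\gamma_0$ through $z_p$ that joins two nodes. We orient it so that
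the formal Gaussian integral of the first entry of $f_p$ along $\gamma_0$ is
$\Phi_p$ rather than $-\Phi_p$.

\begin{lemma}\label{lem:outward}
At an outward node $(f,z)$, the relation \eqref{eq:rel} gives an identity
\begin{equation}\label{eq:switch}
T(f,z)=\pm T(f',z)+\sum_{j=1}^B\pm\binom BjT(f_j,z),
\end{equation}
where $(f',z)$ is an inward node of the same height, and the $(f_j,z)$ are nodes
of greater height.
\end{lemma}

\begin{proof}
Write $z=\ell+s\omega$, so that the strip of $f$ is $S_\ell$ or $S_{\ell+1}$. The
$j$-th term on the right of \eqref{eq:rel} has the potential
$V_{\ell,m,n}+j(z-\ell)$. By \eqref{eq:V}, the potential of the left side agrees
near $z$ with that of the term $j=0$ if $s>0$, and with that of the term $j=B$
if $s<0$. So two terms of the relation, one for each strip, have the same
potential near $z$, and both have coefficient $\pm1$. At $z$, the other $B$
potentials exceed theirs by $|s|\omega,2|s|\omega,\dots,B|s|\omega$.

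Choose $m$ and $n$ so that $f$ is one of these two terms, and let $f'$ be the
other. The nodes $(f,z)$ and $(f',z)$ have the same curve, which leaves the strip
of $f$ and so enters that of $f'$. Solve \eqref{eq:rel} for $f$ and integrate
along the tail.
\end{proof}

\section{Asymptotics of the combinations of state integrals}\label{sec:asymp}

\subsection{The algorithm}\label{sec:alg}
The input is a critical point $p$, a generic direction $\omega$ and a cut-off
$H\geq H_0$. The algorithm maintains an identity
\begin{equation}\label{eq:IXY}
I=X+Y\qquad(\tau\geq2\text{ real})
\end{equation}
between finite sums with integer coefficients. The terms of $I$ are vectors
$[f]$, those of $X$ are integrals over arcs, and those of $Y$ are tails at nodes.
\begin{enumerate}
\item[(I)] Begin with the identity \eqref{eq:cauchy} for $f_p$ and $\gamma_0$.
\item[(II)] Suppose $Y$ has a term $cT(f,z)$ at an inward node of height at most
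$H$, with descent arc $\gamma$ ending at $z'$. Replace this term by $cT(f,z')$,
add $c\int_\gamma f$ to $X$, and add $c\,\iota(\gamma)[f]$ to $I$.
\item[(III)] Suppose $Y$ has a term at an outward node of height at most $H$.
Rewrite it by \eqref{eq:switch}.
\end{enumerate}
Steps (II) and (III) are repeated while either applies. They preserve
\eqref{eq:IXY}, by \eqref{eq:cauchy} and \eqref{eq:switch}. They act on each term
separately, so their order does not matter.

\begin{proposition}\label{prop:stop}
The algorithm terminates, and its output $I=I_{p,\omega}$ does not depend on $H$.
\end{proposition}

\begin{proof}
Every node that occurs is joined to $z_p$ by a chain of arcs along which the
height increases. On an arc, the speed of $z$ with respect to the height is
$1/(|V_f'|\Im\omega)$. By (V3) this is at most $1/\Im\omega$ whenever $|\Im z|$
is large. So $|\Im z|$ is bounded over all nodes of height at most $H$ that
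occur, and by Lemma~\ref{lem:finite} these nodes have finitely many heights.
After at most two steps, a node has been replaced by finitely many nodes of
greater height. Hence the algorithm terminates.

No step lowers a height. By (V2), an arc that starts above the height $H_0$ does
not meet $\R$, so it has $\iota(\gamma)=0$. Thus the steps taken above $H_0$ do
not change $I$.
\end{proof}

\subsection{Asymptotics on a half-plane}
Define the vector $\vec\varphi_p$ by inserting $\mathbf v(z)$ in the integral
\eqref{eq:series}. Its first entry is $\varphi_p$, and its constant term is a
non-zero multiple of $\mathbf v(z_p)$.

\begin{proposition}\label{prop:half}
For generic $\omega$, the function $\tau^{1/2}\e(-V_p\tau)I_{p,\omega}$ has the
Gevrey expansion $\vec\varphi_p$ on every closed subsector of $\Omega_\omega$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the given subsector. Choose a larger closed subsector
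$\Sigma'=\{|\tau|\geq2,\ -\alpha'\leq\arg\tau\leq\alpha\}$ of $\Omega_\omega$,
with $0<\alpha,\alpha'<\pi$, whose edges are not edges of $\Sigma$. Run the
algorithm with cut-off $H$, let $X_H$ be the final sum of arc integrals, and put
\[
R_H=\e(-V_p\tau)\,(I_{p,\omega}-X_H).
\]
On each arc we have $V_f=V_p+t\omega$ with $t\geq0$. By \eqref{eq:amp} in region
(i), $\e(-V_p\tau)X_H$ is holomorphic and bounded on $\Sigma'$. So
Lemma~\ref{lem:state} and Proposition~\ref{prop:stop} give
$R_H=O(e^{c|\tau|})$ on $\Sigma'$, with $c>0$ \emph{independent of $H$}. For real
$\tau$, equation \eqref{eq:IXY} and Lemma~\ref{lem:tail} give
\[
R_H=O(e^{-a\tau}),\qquad a=2\pi(H-2H_0-\Im V_p).
\]
The Phragm\'en--Lindel\"of principle says that a holomorphic function of
exponential type in a sector of opening less than $\pi$ is bounded if it is
bounded on the boundary. Applied to $R_H$ times a suitable exponential, it yields
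\[
R_H(re^{i\phi})=O\Big(\exp\Big(r\,
\frac{c\sin\phi-a\sin(\alpha-\phi)}{\sin\alpha}\Big)\Big)
\qquad(0\leq\phi\leq\alpha),
\]
and similarly for $-\alpha'\leq\phi\leq0$. On $\Sigma$ the coefficient of $-a$ is
bounded below by a positive constant. We can therefore fix $H$ so large that
$R_H$ is exponentially small on $\Sigma$.

Let $\rho>0$ be small. Outside the part $|u|\leq\rho$ of $\gamma_0$, the finitely
many arcs in $X_H$ have $t$ bounded below by a positive constant, so they too
contribute exponentially small terms. Such terms have the Gevrey expansion $0$,
because $e^{-s}\leq K!\,s^{-K}$. What is left is
\[
\int_{-\rho}^{\rho}b(u,\hbar)\,\e(\omega\tau u^2)\,du,\qquad
b=a_{f_p}\frac{dz}{du},
\]
where $b$ has a Gevrey expansion $\sum b_k(u)\hbar^k$ uniformly on the disc
$|u|\leq2\rho$.

We finish with the usual analytic form of Laplace's method. Let $P_K$ be obtained
from $\sum_{k<K}b_k(u)\hbar^k$ by truncating the Taylor series of $b_k$ below
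degree $2(K-k)$. Extend $b$ by zero to real $u$ with $|u|>\rho$. Since
$|b_k|\leq C^{k+1}k!$ on the disc, Cauchy's estimates give, with a new $C$,
\[
|b-P_K|\leq C^{K+1}\sum_{k=0}^Kk!\,|\hbar|^k|u|^{2(K-k)}\qquad(u\in\R).
\]
On $\Sigma$ we have $|\e(\omega\tau u^2)|\leq e^{-c'|\tau|u^2}$ with $c'>0$. Now
\[
\int_\R u^{2j}e^{-c'|\tau|u^2}du\leq2\,j!\,(c'|\tau|)^{-j-1/2}
\qquad\text{and}\qquad k!\,(K-k)!\leq K!.
\]
So replacing $b$ by $P_K$ changes the integral by at most
$C^{K+1}K!\,|\tau|^{-K-1/2}$, after enlarging $C$. The integral of
$P_K\,\e(\omega\tau u^2)$ over $\R$ is $\tau^{-1/2}$ times the sum of the terms
of $\vec\varphi_p$ of degree less than $K$.
\end{proof}

\subsection{Changing the direction}

\begin{proposition}\label{prop:stokes}
For generic $\omega$ and $\omega'$ there are rational numbers $c_{p',n}$, almost
all zero, with
\[
I_{p,\omega'}=I_{p,\omega}+\sum_{p',n}c_{p',n}\,q^nI_{p',\omega}.
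\]
If $c_{p',n}\neq0$, then $V_{p'}+n-V_p$ is a non-zero element of the cone
$\R_{\geq0}\omega+\R_{\geq0}\omega'$.
\end{proposition}

\begin{proof}
Let $W_\omega$ be the $N\times N$ matrix with columns $I_{p,\omega}$, and let
$\Delta=\operatorname{diag}(\e(V_p\tau))$. By Proposition~\ref{prop:half},
\begin{equation}\label{eq:W}
W_\omega=\tau^{-1/2}(D+O(\tau^{-1}))\,\Delta
\end{equation}
on closed subsectors of $\Omega_\omega$. The matrix $D$ does not depend on
$\omega$. Its columns are non-zero multiples of $(1,x_p,\dots,x_p^{N-1})^T$ and
the $x_p$ are distinct, so it is invertible.

By Lemma~\ref{lem:state} we have $W_\omega=J\,C_\omega(q)$, where $J$ has columns
$J_0,\dots,J_{N-1}$ and $C_\omega$ has entries in $\Z[q^{\pm1}]$. By \eqref{eq:W},
$\det C_\omega(q)\neq0$ for all large $\tau$ in a sector around $\R_{>0}$. There
$q$ takes every non-zero value, so $\det C_\omega$ is a monomial. Hence
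$W_{\omega'}=W_\omega\mathfrak S$, where $\mathfrak S=C_\omega^{-1}C_{\omega'}$
has entries in $\Q[q^{\pm1}]$.

Let $\tau\to\infty$ along a non-real ray in $\Omega_\omega\cap\Omega_{\omega'}$.
By \eqref{eq:W} we have $\Delta\mathfrak S\Delta^{-1}\to1$, that is,
\[
\e((V_{p'}-V_p)\tau)\,(\mathfrak S_{p'p}-\delta_{p'p})\to0 .
\]
Write $\mathfrak S_{p'p}-\delta_{p'p}=\sum_nc_{p',n}q^n$. On our ray $q$ tends to
$0$ or $\infty$, so each monomial of this Laurent polynomial is eventually
bounded by a constant times the whole. Therefore $c_{p',n}\neq0$ forces
$\Im((V_{p'}+n-V_p)\tau)>0$. This holds for all non-real $\tau$ with
$\Im(\omega\tau)>0$ and $\Im(\omega'\tau)>0$, and the claim follows by duality of
convex cones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\tau_0\notin\calS_p$ with $\Re\tau_0>0$, and put
$\omega_0=i|\tau_0|/\tau_0$. Then $\omega_0$ is a direction, $\tau_0$ bisects
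$\Omega_{\omega_0}$, and the ray $V_p+\R_{>0}\omega_0$ misses $\calV$. As $\calV$
is finite modulo $\Z$, we can choose generic directions $\omega$ and $\omega'$ on
opposite sides of $\omega_0$ such that $V_p$ is the only point of $\calV$ in
$V_p+\R_{\geq0}\omega+\R_{\geq0}\omega'$.

Proposition~\ref{prop:stokes} gives $I_{p,\omega}=I_{p,\omega'}$. By
Proposition~\ref{prop:half}, the function $\tau^{1/2}\e(-V_p\tau)I_{p,\omega}$
then has the Gevrey expansion $\vec\varphi_p$ on every closed subsector of
$\Omega_\omega\cup\Omega_{\omega'}$. This union contains a sector of opening
greater than $\pi$ bisected by $\tau_0$. By Watson's theorem, $\Phi_p$ is
summable along $\tau_0$, and its sum is the first entry of $I_{p,\omega}$. That
entry is a $\Z[q^{\pm1}]$-linear combination of the $\calI_{m,\ell}$, found by
running the algorithm with $H=H_0$.

The case $\Re\tau_0<0$ follows by reflection. Put
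$G^*(\tau)=\overline{G(-\bar\tau)}$, so that $q^*=q$ and $\hbar^*=\hbar$. The
substitution $z\mapsto-\bar z$ in \eqref{eq:state} gives
$\calI_{m,\ell}^*=\pm\calI^-_{-m-A,-\ell}$. The same substitution in
\eqref{eq:series} gives $\Phi_p^*=\pm q^n\Phi_{\bar p}$ for some $n$, where
$x_{\bar p}=\bar x_p$ and $V_{\bar p}+n=\overline{V_p}$. In particular
$\calS_{\bar p}=-\overline{\calS_p}$. The operation $*$ conjugates the
coefficients of a series in $\hbar$, and it takes Borel sums along $\tau_0$ to
Borel sums along $-\bar\tau_0$. So we apply $*$ to the result for $\bar p$ and
$-\bar\tau_0$. \qed

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Take $(A,B)=(1,2)$ and $(A,B)=(2,3)$ in Theorem~\ref{thm:main}.
\end{proof}

\section{An example: the knot \texorpdfstring{$4_1$}{4\_1}}\label{sec:ex}

Let $(A,B)=(1,2)$. The potential $V_{0,0,0}$ has critical points at $-\frac16$
and $-\frac56$. On the closed unit disc, $|\Im\Li_2|$ is largest at
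$e^{\pm\pi i/3}$. So $H_0=\Im\Li_2(e^{\pi i/3})/2\pi^2=0.0514\ldots$, and the two
critical values are $iH_0$ and $-iH_0$.

Take $z_p=-\frac16$. No critical value lies above $V_p=iH_0$, so $\calS_p$ does
not meet the right half-plane. Every node has height greater than $H_0$, so the
algorithm stops after step~(I). By (V2), the arc $\gamma_0$ meets $\R$ only at
$z_p$. It crosses $\R$ there, because $V_{0,0,0}''(z_p)=-i\sqrt3$ is not a
positive multiple of $\omega$. Hence $\iota(\gamma_0)=\pm1$, and the Borel sum of
$\Phi_p$ along every $\tau_0$ with $\Re\tau_0>0$ is $\pm\calI_{0,0}$, the
Andersen--Kashaev integral. This agrees with the computation in
\cite[Sec.~4.1]{FW}, and no curve had to be plotted.

\appendix

\section{Critical points}\label{app:crit}

\begin{lemma}\label{lem:crit}
The polynomial $P(x)=(-x)^A-(1-x)^B$ has $N$ distinct roots, none equal to $0$
or $1$. A point $z\in U+\ell$ is critical for some $V_{\ell,m,n}$ if and only if
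$P(\e(z))=0$, and it is then non-degenerate. The root $\e(z)$ determines the
critical value modulo $\Z$, and determines the series \eqref{eq:series} up to a
factor $\pm q^n$.
\end{lemma}

\begin{proof}
By (V3), $P(\e(z))=0$ if and only if $V'_{\ell,m,n}(z)\in\Z$, and then exactly
one $m$ makes $z$ critical. We have $V''=A+Bx/(1-x)$ with $x=\e(z)$. By (V3), a
root of $P$ is multiple exactly when $V''$ vanishes there, that is, when
$x=A/(A-B)$. Let $M=\min\{A,B\}$. At this $x$ the equation $|x|^A=|1-x|^B$
becomes $N^N=M^M(N-M)^{N-M}$, which is impossible because the right side is
smaller.

By \eqref{eq:V}, the set of potentials on either half-plane does not depend on
$\ell$ and is stable under $z\mapsto z+1$. For real $z$ the same applies to
boundary values from above. So the root determines the germ of the potential, up
to integer translations of $z$ and the addition of an integer. The remaining
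factor of the formal integrand is $\e(Az/2)(1-x)^{-B/2}$ times a series in
$\hbar$ whose coefficients are rational in $x$. This is determined by $x$ up to
sign.
\end{proof}

\section{The estimate for Faddeev's dilogarithm}\label{app:fad}

\begin{proof}[Proof of Proposition~\ref{prop:fad}]
We first find $\delta>0$ such that, for each $(z,\tau)$ in the region, there are
unit vectors $w_1,w_2$ with
\begin{equation}\label{eq:adm}
\Im w_j\geq\delta,\qquad\Im(w_j/\tau)\geq\delta/|\tau|,\qquad
\Im((z+1)w_1)\geq\delta,\qquad-\Im(zw_2)\geq\delta .
\end{equation}
In cases (i) and (ii), write $z=a+s\omega$ and take $w_1=w_2=-\bar\omega$. The
four quantities are then $\Im\omega$, $\Im(\omega\tau)/|\tau|^2$,
$(a+1)\Im\omega$ and $-a\Im\omega$. This settles (ii). If $a=-1$ or $a=0$, and
$s\neq0$, a small rotation of $w_1$ or $w_2$ makes the vanishing quantity
positive, so (i) follows by compactness. In case (iii) take
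$(w_1,w_2)=(e^{i\epsilon},-e^{-i\epsilon})$ if $\Im z>0$, and the reverse if
$\Im z<0$, with $\epsilon>0$ small in terms of $\eta$.

Let $\rho=1/(2+2|z|)$. Let $\calC$ come in along $\R_{>0}w_1$, follow the circle
$|w|=\rho$ clockwise, and leave along $-\R_{>0}w_2$. On $\calC$ we have
\begin{equation}\label{eq:kernel}
\Big|\frac{\e(zw)}{1-\e(-w)}\Big|\leq C\,(1+|w|^{-1})\,e^{-2\pi\delta|w|};
\end{equation}
on the first ray, write the left side as $|\e((z+1)w)/(1-\e(w))|$.

For fixed $w_1,w_2$, the integral \eqref{eq:fad} taken over $\calC$ is
holomorphic in $z$ on the convex set $\Im((z+1)w_1)>0>\Im(zw_2)$, which contains
$(-1,0)$ and lies in $U$. For $z\in(-1,0)$ the two rays can be rotated onto the
line $i\sqrt\tau\,\R$ without meeting a pole. So the integral over $\calC$ is a
logarithm of $\Phi(z\tau;\tau)$ on the whole convex set. In the same way,
\begin{equation}\label{eq:Li}
\int_\calC\frac{\e(zw)}{1-\e(-w)}\,w^{k-2}\,dw=\Li_{2-k}(\e(z)).
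\end{equation}
Indeed, for $z\in(-1,0)$ the left side does not depend on $w_1,w_2$ in the upper
half-plane. For $w_1=e^{\pi i/4}$, $w_2=-e^{-\pi i/4}$ and $z=-\frac12+iy$ with
$y$ large, the residues at $w=1,2,\dots$ sum to the right side.

For $w\in\calC$, the number $\xi=\hbar w$ satisfies $|\xi|\leq\pi$ or
$|\Re\xi|\geq\delta|\xi|$. In both cases
\[
\Big|\frac1{1-e^\xi}+\sum_{k<K}\frac{B_k}{k!}\xi^{k-1}\Big|\leq C|\xi|^{K-1}
\qquad(K\geq1).
\]
For $|\xi|\leq\pi$ this follows from the Taylor series, since
$|B_k|/k!=O((2\pi)^{-k})$. For $|\xi|\geq\pi$ we use the same bound on $B_k$ and
the boundedness of $1/(1-e^\xi)$. By \eqref{eq:kernel} and \eqref{eq:Li}, the
quantity to be estimated is therefore at most a constant times
\[
|\hbar|^{K-1}\int_\calC|w|^{K-2}(1+|w|^{-1})\,e^{-2\pi\delta|w|}\,|dw|
\leq C^KK!\,\rho^{-1}|\hbar|^{K-1},
\]
with a new constant $C$.
\end{proof}

In region (i), the proposition says that
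$\log\Phi(z\tau;\tau)+\Li_2(\e(z))/\hbar$ has a Gevrey expansion uniformly in
$z$. The following standard fact transfers this to the amplitudes $a_f$.

\begin{lemma}\label{lem:exp}
If $G$ has a Gevrey expansion on a closed subsector, uniformly in a parameter,
then so does $e^G$.
\end{lemma}

\begin{proof}
Let $r_KG=G-\sum_{k<K}g_k\hbar^k$, and let $\|G\|$ be the supremum of
$|r_KG|/(C^KK!\,|\hbar|^K)$ over $K\geq0$, $\tau$ and the parameter. It is finite
for large $C$, and $|g_k|\leq\|G\|C^kk!$. From
\[
r_K(GG')=\sum_{k<K}g_k\hbar^k\,r_{K-k}G'+G'\,r_KG
\qquad\text{and}\qquad\sum_{k=0}^K\binom Kk^{-1}\leq3
\]
we get $\|GG'\|\leq3\|G\|\|G'\|$. So the exponential series converges in this
norm.
\end{proof}

\end{document}
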